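\documentclass[a4paper, 10pt, parskip=half]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\Ombar}{\ol\Omega}
\newcommand{\Acrit}{A_{\mathrm{crit}}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dsigma}{\,\mathrm{d}\sigma}
\DeclareMathOperator{\esssupp}{ess\,supp}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
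\title{Initial motion of the support in degenerate Keller--Segel systems:\\ a short proof of the shrinking--expanding dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
Let $m>1$ and let $(u,v)$ be a radial weak solution of
\begin{align*}
  \begin{cases}
    \partial_t u=\nabla\cdot(u^{m-1}\nabla u-u\nabla v),\\
    0=\Delta v-\mu+u,\quad \mu=\frac1{|\Omega|}\intom u_0,
  \end{cases}
\end{align*}
in a ball $\Omega\subset\R^n$, whose initial support has outer radius $r_1$ and does not touch $\partial\Omega$.
Fuest and Heihoff found an explicit constant $\Acrit$ with the following property.
If $u_0$ lies below $A(r_1-|x|)^{\frac1{m-1}}$ near $|x|=r_1$ for some $A<\Acrit$, the support initially shrinks.
If $u_0$ lies above such a profile with $A>\Acrit$, it initially expands.
\\[2pt]
We give a short proof which treats both cases at once and needs no regularization.
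A weighted $L^2$ estimate compares the mass function of the weak solution directly with an explicit travelling front.
The argument applies to every radial weak solution, and it identifies the initial velocity of the free boundary as $(A^{m-1}-\Acrit^{m-1})/(m-1)$ whenever $u_0$ is asymptotic to the above profile.
\end{abstract}

\section{Introduction}
This note concerns the outer edge of the support of solutions to the parabolic--elliptic Keller--Segel system
\begin{align}\label{prob:main}
  \begin{cases}
    \partial_t u=\nabla\cdot(u^{m-1}\nabla u-u\nabla v) & \text{in $\Omega\times(0,T_0)$},\\
    0=\Delta v-\mu+u,\quad \mu=\frac1{|\Omega|}\intom u_0, & \text{in $\Omega\times(0,T_0)$},\\
    \partial_\nu u=\partial_\nu v=0 & \text{on $\partial\Omega\times(0,T_0)$},\\
    u(\cdot,0)=u_0 & \text{in $\Omega$},
  \end{cases}
\end{align}
in a ball $\Omega\subset\R^n$, with $m>1$.
Here $u$ is the density of a population which spreads by degenerate diffusion and is drawn towards higher concentrations $v$ of a signal that it emits (\cite{KS}, \cite{JL}).

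Without taxis, the first equation is the porous medium equation.
Its supports move with finite speed and may rest for a while, but they never recede (\cite[Chapter~14]{Vazquez}).
Finite speed of propagation survives the addition of taxis (\cite{Sugiyama}, \cite{KY}), whereas monotonicity does not:
backward motion of the free boundary was detected for related chemotaxis models in \cite{Fischer} and \cite{XJMY}.
For \eqref{prob:main} itself, Stevens and Winkler \cite{SW} constructed radial weak solutions and showed that attraction can confine them to a compact subset of $\Omega$ throughout their existence.

Fuest and Heihoff \cite{FH} then located the threshold between initial shrinking and initial expansion in the radial setting, including the critical constant.
Their proof works with nondegenerate approximations of \eqref{prob:main} and a comparison principle derived from \cite{BW}.
It requires two different families of barriers adapted to the approximation, estimates uniform in the approximation parameter and, for shrinking, two successive comparisons.

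\paragraph{Main result.}
We show that these steps can be avoided.
The following statement contains \cite[Theorem~1.1]{FH}. In it, $\omega_n$ is the surface measure of the unit sphere in $\R^n$.

\begin{theorem}\label{th:main}
  Let $n\in\N$, $R>0$, $\Omega=B_R(0)\subset\R^n$ and $m>1$.
  Suppose that $u_0\in L^\infty(\Omega)$ is nonnegative and radially symmetric with $r_1\defs\sup\{\,|x|\mid x\in\esssupp u_0\,\}\in(0,R)$, and put
  \begin{align}\label{eq:Acrit}
    \Acrit\defs\left[\frac{(m-1)\big(1-\frac{r_1^n}{R^n}\big)\intom u_0}{\omega_n r_1^{n-1}}\right]^{\frac1{m-1}},
    \qquad
    V(A)\defs\frac{A^{m-1}-\Acrit^{m-1}}{m-1}\quad\text{for $A>0$}.
  \end{align}
  For some $T_0\in(0,\infty]$, problem \eqref{prob:main} has a radial weak solution in $\Ombar\times[0,T_0)$ in the sense of Definition~\ref{def:weak}, and $u$ is Hölder continuous if $u_0$ is.
  For every radial weak solution, the outer radius
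  \[
    \rho(t)\defs\sup\{\,|x|\mid x\in\esssupp u(\cdot,t)\,\}
  \]
  has the following properties, where $A>0$ and $r_0\in(0,r_1)$ are arbitrary.
  \begin{enumerate}
    \item If $u_0(x)\le A(r_1-|x|)^{\frac1{m-1}}$ for a.e.\ $x$ with $r_0<|x|<r_1$, then
      \begin{align}\label{eq:upper}
        \limsup_{t\searrow0}\frac{\rho(t)-r_1}{t}\le V(A).
      \end{align}
      In particular, if $A<\Acrit$, there are $T\in(0,T_0)$ and $\zeta>0$ such that $\rho(t)\le r_1-\zeta t$ for all $t\in(0,T)$.
    \item If $u_0(x)\ge A(r_1-|x|)^{\frac1{m-1}}$ for a.e.\ $x$ with $r_0<|x|<r_1$, then
      \begin{align}\label{eq:lower}
        \liminf_{t\searrow0}\frac{\rho(t)-r_1}{t}\ge V(A).
      \end{align}
      In particular, if $A>\Acrit$, there are $T\in(0,T_0)$ and $\zeta>0$ such that $\rho(t)\ge r_1+\zeta t$ for all $t\in(0,T)$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The theorem in \cite{FH} consists of the existence statement and the two assertions beginning with ``in particular'', for a.e.\ $t$ and for a solution obtained by a specific approximation.
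  The bounds \eqref{eq:upper} and \eqref{eq:lower} and the extension to all radial weak solutions are by-products of the present proof.
\end{remark}

\begin{remark}
  If $u_0(x)(r_1-|x|)^{-\frac1{m-1}}\to A\in(0,\infty)$ as $|x|\nearrow r_1$, then (i) and (ii) together show that $\rho$ has the right derivative $V(A)$ at $t=0$.
  This is Darcy's law at the initial time, since $V(A)$ is the radial component of the velocity $-\frac1{m-1}\nabla u^{m-1}+\nabla v$ at the edge of the profile.
  For $A=\Acrit$ we obtain $\rho(t)=r_1+o(t)$, which leaves the direction of motion undecided.
\end{remark}

\paragraph{Strategy of the proof.}
In the variable $s=|x|^n$, the mass $z(s,t)$ located beyond $s$ satisfies
\[
  z_t+\frac{a}{m}\big((-z_s)^m\big)_s-bz_s=0,
  \qquad a=n^2s^{2-\frac2n},\quad b=\mu(R^n-s)-z.
\]
We regard $b$ as a given coefficient, which is continuous, and Lipschitz in $s$.
After division by $a$, the diffusion term is a monotone operator in divergence form.
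Testing with a positive part therefore gives a comparison principle for which the regularity of weak solutions is enough.
The fronts $Z=C(r_1^n+\theta t-s)_+^{\frac m{m-1}}$ are admissible in it without any modification, and their residual is $-Z_s$ times a continuous function.
So everything is decided by the sign of that function at the single point $(r_1^n,0)$.

The ingredients have the following origins.
The mass variable is due to Jäger and Luckhaus \cite{JL}.
The fronts and the formal computation of their residual are those of \cite[Introduction]{FH}, and their stationary versions appear in \cite{SW}.
Comparison by testing with positive parts is classical for monotone parabolic equations (see, e.g., \cite{AL}).
For comparison of mass functions in chemotaxis we refer to \cite{DN} and \cite{DNR} for linear diffusion and to \cite{KY} for degenerate diffusion;
in \cite{KY} the drift is also frozen in order to bound the speed of propagation.
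What we add is the observation that, combined in this way, these tools make the formal argument of \cite{FH} rigorous for the degenerate problem itself.

\paragraph{Plan of the paper.}
Section~\ref{sec:weak} fixes the solution concept and quotes the existence and regularity results also used in \cite{FH}.
These serve only for the existence and Hölder assertions in Theorem~\ref{th:main}.
The proof of (i) and (ii) is self-contained:
we derive the equation for $z$ in Section~\ref{sec:mass}, compare $z$ with fronts in Section~\ref{sec:cmp} and choose the parameters in Section~\ref{sec:proof}.

\paragraph{Notation.}
Throughout, $n$, $R$, $m$, $u_0$ and $r_1$ are as in Theorem~\ref{th:main}, $s_1\defs r_1^n$ and $\xi_+\defs\max\{\xi,0\}$.
A statement containing $\pm$ or $\mp$ is to be read either with all upper signs or with all lower signs.
The upper signs lead to (i), the lower ones to (ii).

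\section{Weak solutions and local existence}\label{sec:weak}
We use the solution concept of \cite{SW} and \cite{FH}.

\begin{definition}\label{def:weak}
  Let $T_0\in(0,\infty]$.
  A \emph{radial weak solution} of \eqref{prob:main} in $\Ombar\times[0,T_0)$ is a pair of radially symmetric functions
  \[
    0\le u\in L^\infty_\loc(\Ombar\times[0,T_0)),\qquad v\in L^\infty_\loc([0,T_0);W^{1,2}(\Omega))
  \]
  such that $u^m\in L^2_\loc([0,T_0);W^{1,2}(\Omega))$ and, for each $\varphi\in C_c^\infty(\Ombar\times[0,T_0))$,
  \begin{align}
    \int_0^{T_0}\!\!\intom u\varphi_t+\intom u_0\varphi(\cdot,0)
      &=\int_0^{T_0}\!\!\intom\Big(\frac1m\nabla u^m-u\nabla v\Big)\cdot\nabla\varphi,\label{eq:weak_u}\\
    \int_0^{T_0}\!\!\intom\nabla v\cdot\nabla\varphi&=\int_0^{T_0}\!\!\intom(u-\mu)\varphi.\label{eq:weak_v}
  \end{align}
\end{definition}

\begin{remark}\label{rm:rep}
  Let $\phi\in C^\infty(\Ombar)$. By \eqref{eq:weak_u}, the map $t\mapsto\intom u(\cdot,t)\phi$ agrees a.e.\ with a continuous function whose value at $0$ is $\intom u_0\phi$.
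  Since $u$ is locally bounded and such $\phi$ are dense in $L^1(\Omega)$, we can change $u$ on a null set of times so that $t\mapsto u(\cdot,t)$ is weakly-$\star$ continuous from $[0,T_0)$ to $L^\infty(\Omega)$, with $u(\cdot,0)=u_0$.
  We always work with this representative, also in Theorem~\ref{th:main}.
\end{remark}

\begin{lemma}\label{lm:ex}
  For some $T_0>0$ there is a radial weak solution of \eqref{prob:main} in $\Ombar\times[0,T_0)$.
  If $u_0$ is Hölder continuous in $\Ombar$, then $u$ is Hölder continuous in $\Ombar\times[0,T]$ for all $T\in(0,T_0)$.
\end{lemma}
\begin{proof}
  Existence is proved in \cite[Lemmas~2.1 and~2.3]{SW} for all nonnegative radial $u_0\in L^\infty(\Omega)$.

  By \cite[Theorem~1.9 and Corollary~1.10]{Black}, if $h$ is a bounded vector field and $u_0$ is Hölder continuous, then any bounded nonnegative weak solution $u\in C^0([0,T];L^2(\Omega))$, $u^m\in L^2((0,T);W^{1,2}(\Omega))$, of the no-flux problem for $u_t=\nabla\cdot(\frac1m\nabla u^m+uh)$ is Hölder continuous in $\Ombar\times[0,T]$.
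  We apply this with $h=-\nabla v$, which is bounded by elliptic regularity.
  Strong continuity in time follows from Remark~\ref{rm:rep}, because the usual testing with $u^m$ shows that $t\mapsto\intom u^{m+1}$ is continuous.
\end{proof}

From now on, $(u,v)$ denotes an arbitrary radial weak solution in $\Ombar\times[0,T_0)$.

\section{The outer mass function}\label{sec:mass}
We henceforth view radial functions as functions of $s=|x|^n\in(0,R^n)$, without changing their names.
For radial integrands we have $\mathrm dx=\frac{\omega_n}{n}\ds$. We set
\[
  z(s,t)\defs\int_s^{R^n}u(\sigma,t)\dsigma,\qquad
  a(s)\defs n^2s^{2-\frac2n},\qquad
  b(s,t)\defs\mu(R^n-s)-z(s,t).
\]
Then $z\ge0$, $z_s=-u$, $z(R^n,t)=0$ and
\begin{align}\label{eq:z_supp}
  z(s,t)>0\quad\text{if and only if}\quad s<\rho(t)^n.
\end{align}

\begin{lemma}\label{lm:z}
  The functions $z$ and $b$ are continuous in $[0,R^n]\times[0,T_0)$.
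  Let $s_0\in(0,R^n)$, $T\in(0,T_0)$ and $Q\defs(s_0,R^n)\times(0,T)$.
  Then $z_s,b_s\in L^\infty(Q)$, $z_t,(u^m)_s\in L^2(Q)$ and
  \begin{align}\label{eq:z}
    z_t+\frac am(u^m)_s+bu=0\qquad\text{a.e.\ in $Q$}.
  \end{align}
\end{lemma}
\begin{proof}
  As $u$ is locally bounded, $z$ and $b$ are Lipschitz in $s$, locally uniformly in $t$.
  They are continuous in $t$ by Remark~\ref{rm:rep}, hence jointly continuous.
  Definition~\ref{def:weak} gives $(u^m)_s,v_s\in L^2(Q)$.

  For $\psi\in C_c^\infty(Q)$, extended by zero, the function $\varphi(x,t)\defs\int_0^{|x|^n}\psi(\sigma,t)\dsigma$ vanishes near $x=0$ and is thus an admissible test function.
  Since $|\nabla|x|^n|^2=a$, we have $\nabla f\cdot\nabla\varphi=af_s\psi$ for radial $f$. Fubini's theorem yields
  \[
    \int_0^{R^n}(u-\mu)\varphi\ds=-\int_0^{R^n}b\psi\ds
    \qquad\text{and}\qquad
    \int_0^{R^n}u\varphi_t\ds=\int_0^{R^n}z\psi_t\ds.
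  \]
  Therefore \eqref{eq:weak_v} states that $av_s=-b$, and \eqref{eq:weak_u} becomes
  \[
    \iint_Q z\psi_t=\iint_Q\Big(\frac am(u^m)_s+bu\Big)\psi.
  \]
  The bracket belongs to $L^2(Q)$, so that $z_t\in L^2(Q)$ and \eqref{eq:z} holds.
\end{proof}

\section{Comparison with travelling fronts}\label{sec:cmp}
In the following comparison principle, $b$ remains the coefficient built from the solution $z$. It does not depend on the comparison function.

\begin{lemma}\label{lm:cmp}
  Let $Q$ be as in Lemma~\ref{lm:z}, and let $Z\in C^1(\ol Q)$ be such that $U\defs-Z_s\ge0$ and $U^m\in C^1(\ol Q)$. Put
  \[
    \Pc Z\defs Z_t+\frac am(U^m)_s+bU.
  \]
  If $\pm\Pc Z\ge0$ in $Q$ and if $\pm(Z-z)\ge0$ for $t=0$ and for $s\in\{s_0,R^n\}$, then $\pm(Z-z)\ge0$ in $\ol Q$.
\end{lemma}
\begin{proof}
  Let $d\defs\pm(z-Z)$ and $F\defs\pm\frac1m(u^m-U^m)$.
  Since $d_s=\mp(u-U)$, the monotonicity of $\xi\mapsto\xi^m$ and \eqref{eq:z} show that
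  \[
    Fd_s\le0\qquad\text{and}\qquad d_t=-aF_s+bd_s\mp\Pc Z\le-aF_s+bd_s\qquad\text{a.e.\ in $Q$}.
  \]
  On $[s_0,R^n]$ the function $a$ is smooth and positive, and $d\in W^{1,2}(Q)\cap C^0(\ol Q)$ by Lemma~\ref{lm:z}.
  Thus $y(t)\defs\int_{s_0}^{R^n}\frac1a d_+^2\ds$ is absolutely continuous on $[0,T]$, and $y(0)=0$.
  For a.e.\ $t$, we have $F(\cdot,t)\in W^{1,2}((s_0,R^n))$, while $d_+(\cdot,t)$ is Lipschitz and vanishes at both endpoints.
  Integrating by parts, we find
  \[
    y'=2\int_{s_0}^{R^n}\frac{d_+d_t}{a}\ds
    \le2\int_{\{d(\cdot,t)>0\}}Fd_s\ds-\int_{s_0}^{R^n}\Big(\frac ba\Big)_s d_+^2\ds
    \le Cy,
  \]
  where $C\defs\|a(b/a)_s\|_{L^\infty(Q)}$ is finite by Lemma~\ref{lm:z}.
  Grönwall's inequality gives $y\equiv0$, that is, $d\le0$.
\end{proof}

We apply this to a front which starts at $s_1$ and moves with a constant speed $\theta$ of either sign.

\begin{lemma}\label{lm:front}
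  Let $K>0$ and $\theta\in\R$ be such that
  \begin{align}
    \pm\Big(\theta-\frac{Ka(s_1)}{m-1}+\mu(R^n-s_1)\Big)&>0,\label{eq:H1}\\
    \pm\Big(\big(K(s_1-s)\big)^{\frac1{m-1}}-u_0(s)\Big)&>0
    \qquad\text{for a.e.\ $s<s_1$ sufficiently close to $s_1$}.\label{eq:H2}
  \end{align}
  Then there is $T\in(0,T_0)$ such that $\pm\big(s_1+\theta t-\rho(t)^n\big)\ge0$ for all $t\in(0,T)$.
\end{lemma}
\begin{proof}
  Define
  \[
    U(s,t)\defs\big(K(s_1+\theta t-s)_+\big)^{\frac1{m-1}}
    \qquad\text{and}\qquad
    Z(s,t)\defs\int_s^\infty U(\sigma,t)\dsigma=\frac{m-1}{mK}\,U^m(s,t).
  \]
  As $\frac m{m-1}>1$, both $Z$ and $U^m$ belong to $C^1(\R^2)$, with $Z_t=\theta U$ and $\frac1m(U^m)_s=-\frac K{m-1}U$. Hence
  \[
    \Pc Z=gU,\qquad\text{where}\quad g\defs\theta-\frac{Ka}{m-1}+b.
  \]
  The function $g$ is continuous near $(s_1,0)$, and since $z(s_1,0)=0$, condition \eqref{eq:H1} says that $\pm g(s_1,0)>0$.
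  We fix a positive $\delta<\min\{s_1,R^n-s_1,T_0\}$ such that $\pm g>0$ in $[s_1-\delta,s_1+\delta]\times[0,\delta]$ and such that \eqref{eq:H2} holds a.e.\ in $(s_1-\delta,s_1)$. Let $s_0\defs s_1-\delta$.

  Both $U(\cdot,0)$ and $u_0$ vanish beyond $s_1$.
  Integrating \eqref{eq:H2} thus gives $\pm(Z-z)(\cdot,0)\ge0$ in $[s_0,R^n]$, with strict inequality at $s_0$.
  By continuity, we can pick $T\in(0,\delta)$ with $|\theta|T<\delta$ and $\pm(Z-z)(s_0,t)\ge0$ for all $t\in[0,T]$.
  For these $t$, both $U$ and $Z$ vanish for $s\ge s_1+\delta$.
  Consequently $\pm\Pc Z\ge0$ in all of $Q=(s_0,R^n)\times(0,T)$, and $Z=0=z$ at $s=R^n$.
  By Lemma~\ref{lm:cmp}, $\pm(Z-z)\ge0$ in $\ol Q$.

  Let $t\in(0,T)$, so that $s_1+\theta t\in(s_0,R^n)$.
  With the upper signs, we obtain $z(s_1+\theta t,t)=0$.
  With the lower signs, we obtain $z(s,t)\ge Z(s,t)>0$ for all $s\in[s_0,s_1+\theta t)$.
  In either case the claim follows from \eqref{eq:z_supp}.
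\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
It remains to express \eqref{eq:H1} and \eqref{eq:H2} in the original radial variable.

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Existence and Hölder continuity are contained in Lemma~\ref{lm:ex}.
  We prove (i) with the upper signs and (ii) with the lower signs.
  Writing $\ell\defs nr_1^{n-1}$ and using $\intom u_0=\frac{\omega_n}n\mu R^n$ in \eqref{eq:Acrit}, we see that
  \[
    a(s_1)=\ell^2\qquad\text{and}\qquad\mu(R^n-s_1)=\frac{\ell\Acrit^{m-1}}{m-1}.
  \]
  Let $c\in\R$ satisfy $\pm(c-V(A))>0$.
  Since $V$ is continuous, there is $B>0$ with $\pm(B-A)>0$ and $\pm(c-V(B))>0$.
  We take $K\defs B^{m-1}/\ell$ and $\theta\defs\ell c$.
  The bracket in \eqref{eq:H1} then equals $\ell(c-V(B))$, so \eqref{eq:H1} holds. Moreover,
  \[
    \frac{\big(K(r_1^n-r^n)\big)^{\frac1{m-1}}}{(r_1-r)^{\frac1{m-1}}}\to(K\ell)^{\frac1{m-1}}=B\qquad\text{as $r\nearrow r_1$},
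  \]
  so \eqref{eq:H2} follows from $\pm(B-A)>0$ and the hypothesis on $u_0$.
  Lemma~\ref{lm:front} now yields
  \[
    \limsup_{t\searrow0}\Big(\pm\frac{\rho(t)-r_1}t\Big)
    \le\pm\lim_{t\searrow0}\frac{(r_1^n+\ell ct)^{\frac1n}-r_1}t=\pm c.
  \]
  Letting $c\to V(A)$ proves \eqref{eq:upper} and \eqref{eq:lower}.
  Finally, $V(A)$ has the sign of $A-\Acrit$, so the remaining assertions hold with any $\zeta\in(0,|V(A)|)$ and a sufficiently small $T$.
\end{proof}

\end{document}
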